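\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Convex hulls of general random walks]{Convex hulls of general random walks:\\ sharp asymptotics and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the probability that the convex hull of the first $n$ positions of a random walk in $\R^d$ avoids the origin. For every walk with zero mean and finite non-degenerate covariance we prove that $p_n\sim c\,(\log n)^{d-1}/\sqrt n$ and identify $c$. This was known for planar walks and for symmetric walks, in both cases only if the increments put no mass on hyperplanes.

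We then drop all assumptions on the increments. At an independent geometric time, we find the optimal upper and lower bounds for the non-absorption probability in terms of the largest probability of staying in a fixed half-space. The upper bound is attained by symmetric walks, and its analogue at deterministic times is false for $d\ge3$. For every walk attracted to a strictly stable law we show that $p_n$ is regularly varying and find the index. Finally, we prove that the simple random walk on $\Z^d$ absorbs the origin after $e^{2d+O(\sqrt d)}$ steps, with a Gaussian transition.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Consider a random walk $S_n=X_1+\dots+X_n$ with i.i.d.\ increments in $\R^d$. For $u\ne0$ put
$$
p_n:=\P(0\notin\conv(S_1,\dots,S_n)),\qquad q_n(u):=\P(\ip{S_1}{u}>0,\dots,\ip{S_n}{u}>0),
$$
and $p_0=q_0(u):=1$. Thus $q_n(u)$ is the probability of staying in an open half-space fixed in advance, which is the subject of one-dimensional fluctuation theory. In $p_n$ the half-space may be chosen after the path is seen. We ask how much is gained by this freedom.

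Earlier evaluations of $p_n$ use one or both of the conditions
\begin{gather}
\P(X_1\in h)=0\quad\text{for every affine hyperplane }h,\tag{H}\label{H}\\
X_1\overset d=-X_1.\tag{S}\label{S}
\end{gather}
Vysotsky and Zaporozhets~\cite[Theorem~1]{VZ} showed that under \eqref H and \eqref S the planar probabilities $p_n$ do not depend on the law of $X_1$. Together with Kabluchko~\cite[Theorems~2.3 and~5.1]{KVZ} they extended this to all $d$; other proofs are in \cite{PRZ,KT,BZ}. In the form given in~\cite{KT,BZ}, the common value is
\begin{equation}\label{pstar}
p^*_{n,d}=\E\, w_{\kappa_n,d},\qquad w_{m,d}:=2^{1-m}\sum_{j=0}^{d-1}\binom{m-1}{j},
\end{equation}
where $\kappa_n$ is the number of cycles of a uniform permutation of $\{1,\dots,n\}$. For fixed $d$,
\begin{equation}\label{pstar asympt}
p^*_{n,d}\sim\frac{(\log n)^{d-1}}{2^{d-2}(d-1)!\sqrt{\pi n}},\qquad n\to\infty.
\end{equation}

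Without \eqref S, the asymptotics of $p_n$ was found in \cite[Theorem~2]{VZ} for planar walks that have zero mean and finite variance and satisfy \eqref H. For such walks in dimension $d\ge3$, that paper gives an upper bound. Recently Bolotin and Zaporozhets~\cite{BZ} proved an identity, valid for all walks, that replaces $S_1,\dots,S_n$ by a random number of independent points. The probabilities in their identity depend on the law of $X_1$, and for $d\ge2$ they are evaluated in~\cite{BZ} only for symmetric walks in general position. This identity is our starting point.

\subsection{First results}
Introduce the Spitzer series of the projections of the walk and a majorant for its terms:
$$
\varphi(u):=\sum_{k=1}^\infty\frac1k\Bigl(\P(\ip{S_k}{u}>0)-\frac12\Bigr),\qquad
\eps_k:=\sup_{u\ne0}\Bigl|\P(\ip{S_k}{u}>0)-\frac12\Bigr|.
$$

\begin{theo}\label{th:variance}
Let $d\ge1$, and assume that $X_1$ has zero mean and a finite non-degenerate covariance matrix $\Sigma$. Then $\sum_k\eps_k/k<\infty$, so that $\varphi$ is bounded, and
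$$
p_n\sim\E e^{\varphi(\Sigma^{-1/2}U)}\cdot\frac{(\log n)^{d-1}}{2^{d-2}(d-1)!\sqrt{\pi n}},
$$
where $U$ is uniformly distributed on the unit sphere.
\end{theo}

Non-degeneracy is no restriction, since one can pass to the linear span of the support of $X_1$. Under \eqref H we have $e^{\varphi}=\sqrt2R$ in the notation of~\cite{VZ}, so the case $d=2$ contains \cite[Theorem~2]{VZ}. Lattice walks are now included. For instance, the simple random walk on $\Z^2$ satisfies
\begin{equation}\label{Catalan}
p_n\sim\frac{e^{2G/\pi}}{2}\cdot\frac{\log n}{\sqrt{\pi n}},
\end{equation}
where $G$ is Catalan's constant; see Section~\ref{sec:applications}.

\subsection{Results for general random walks}
In Theorem~\ref{th:variance}, the free choice of the half-space gains a factor of order $(\log n)^{d-1}$. The next theorem finds the largest possible gain among all random walks.

Let $0<s<1$, and let $N$ be independent of the walk with $\P(N=n)=(1-s)s^n$, $n\ge0$. Sparre Andersen's identity \cite[Section~XII.7]{Feller} reads
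\begin{equation}\label{SA}
\sum_{n=0}^\infty q_n(u)s^n=\exp\Bigl(\sum_{k=1}^\infty\frac{s^k}k\P(\ip{S_k}u>0)\Bigr).
\end{equation}
It shows that
\begin{equation}\label{D}
\sup_{u\ne0}\E q_N(u)=e^{-D(s)},\qquad\text{where}\quad D(s):=\inf_{u\ne0}\sum_{k=1}^\infty\frac{s^k}k\P(\ip{S_k}u\le0).
\end{equation}
For $D\ge0$ define
\begin{equation}\label{W}
W_d(D):=2e^{-D}\sum_{\substack{0\le j\le d-1\\ d-j\text{ odd}}}\frac{D^j}{j!}+(-1)^de^{-2D}
=1-\frac1{d!}\int_0^{2D}\min(t,2D-t)^de^{-t}\,dt.
\end{equation}
The second equality follows by integrating by parts on $[0,D]$ and on $[D,2D]$. It shows that $W_d$ is non-negative and non-increasing.

\begin{theo}\label{th:universal}
For every random walk in $\R^d$, $d\ge1$, and every $0<s<1$,
$$
e^{-D(s)}\le\P(0\notin\conv(S_1,\dots,S_N))\le W_d(D(s)).
$$
In every dimension, both bounds are attained for every positive value of $D(s)$. The upper bound is an equality for all walks that satisfy \eqref H and \eqref S.
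\end{theo}

In particular, the projections of a walk determine the polynomial rate of decay of $p_n$.

\begin{cor}\label{cor:exponent}
Put $D_n:=\inf_{u\ne0}\sum_{k\le n}k^{-1}\P(\ip{S_k}u\le0)$. There are constants $c>0$ and $C_d$ such that for every random walk in $\R^d$ and all $n\ge2$,
$$
c\,e^{-D_n}\le\frac1n\sum_{j=0}^{n-1}p_j\le C_d(1+D_n)^{d-1}e^{-D_n}.
$$
For $0\le\theta<1$, we have $p_n=n^{-\theta+o(1)}$ if and only if $D_n/\log n\to\theta$.
\end{cor}

One might hope for the same comparison at a deterministic time, namely $p_n\le C_d\,q\log^{d-1}(e/q)$ with $q=\sup_uq_n(u)$. This is false for $d\ge3$, and so is any bound of the form $p_n\le Cq^\gamma$ with $\gamma>0$.

\begin{prop}\label{prop:example}
For every $t\ge1$ there are a random walk in $\R^3$ and a time $n$ such that $p_n\ge1/(5t)$ and $\sup_uq_n(u)\le3e^{-t}$.
\end{prop}

Deterministic times can be restored if the walk has a scaling limit. Assume that for some constants $c_k>0$,
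\begin{equation}\tag{A}\label{A}
S_k/c_k\overset d\longrightarrow Z,\quad\text{where $Z$ is not concentrated on an affine hyperplane.}
\end{equation}
Then $Z$ is strictly stable and has a density. Put
$$
\rho:=\max_{|u|=1}\P(\ip Zu>0)\in[1/2,1].
$$
Let $Z_1,\dots,Z_{d-1}$ be independent copies of $Z$, and let $U_Z$ be one of the two unit normals to their span, chosen by a fair coin.

\begin{theo}\label{th:stable}
Let $d\ge1$, and assume that \eqref A holds.
\begin{enumerate}
\item The sequence $p_n$ is regularly varying with index $\rho-1$, and $\Gamma(\rho)p_n\sim\E p_N$ for $s=1-1/n$. In particular, with $D=D(1-1/n)$,
$$
(1+o(1))e^{-D}\le\Gamma(\rho)\,p_n\le(1+o(1))W_d(D).
$$
\item If $Z$ is symmetric and $\sum_k\eps_k/k<\infty$, then $p_n\sim\E e^{\varphi(U_Z)}\,p^*_{n,d}$.
\end{enumerate}
\end{theo}

Part~1 is a multidimensional counterpart of Rogozin's theorem on ladder epochs~\cite{Rogozin}. Outside the setting of Part~2 we do not find the slowly varying factor in closed form.

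\subsection{Further results and references}
Our approach also applies when the dimension grows. Theorem~\ref{th:SRW} below finds the sharp threshold for absorption by the simple random walk on $\Z^d$.

Besides the identity of \cite{BZ}, we borrow the following ideas. Counting the facets through the origin, with uniform estimates for $q_n(u)$, is the method of~\cite{VZ}. Weighting the faces by their angles, as in the conic Gauss--Bonnet formula, was used for symmetric walks by Petrov, Randon-Furling and Zaporozhets~\cite{PRZ}. We replace that formula by two inequalities that need no general position.

The connection between absorption by i.i.d.\ points, half-space depth and $h$-vectors of polytopes is due to Wagner and Welzl~\cite{WW,Welzl,Wagner}. For absolutely continuous samples it was used to bound absorption probabilities from below by Wagner~\cite{Wagner} and Leroux~\cite[Proposition~11]{Leroux}. Bounds in terms of depth for arbitrary samples were obtained in another way by Hayakawa, Lyons and Oberhauser~\cite{HLO}. Our Lemma~\ref{lem:Gale} follows the approach of Wagner and Welzl. To keep the optimal bound for arbitrary measures, we add a smoothing that asymptotically preserves the depth.

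\subsection{Structure of the paper}
Section~\ref{sec:tools} states the two main tools, Propositions~\ref{prop:facets} and~\ref{prop:depth}. Section~\ref{sec:applications} gives applications to symmetric walks that violate \eqref H. The combinatorial lemmas are in Section~\ref{sec:comb}, and the remaining proofs are in Section~\ref{sec:proofs}. Three analytic lemmas are left to the Appendix.

\section{The main tools}\label{sec:tools}

Take a uniform permutation of $\{1,\dots,n\}$ independent of the walk. Let $\Y_n$ be the family of the sums $\sum_{i\in c}X_i$ over its cycles $c$, counted with multiplicity, and let $\Y_0:=\varnothing$. Given the cycles, these sums are independent, and a cycle of length $k$ gives a copy of $S_k$. The identity of Bolotin and Zaporozhets \cite[Theorems~1.1 and~1.2]{BZ} states that for every walk,
\begin{equation}\label{BZ}
p_n=\P(0\notin\conv\Y_n).
\end{equation}
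A short proof is included in Section~\ref{sec:comb}.

A uniform permutation of the geometric length $N$ has independent Poisson numbers of cycles of lengths $k=1,2,\dots$, with means $s^k/k$~\cite{SL}. Hence, as noted in~\cite{BZ}, $\Y_N$ is a Poisson process with intensity
$$
\Lambda_s:=\sum_{k=1}^\infty\frac{s^k}k\P(S_k\in\cdot\,).
$$
In particular, for every Borel set $B$,
\begin{equation}\label{gf}
\sum_{n=0}^\infty\P(\Y_n\subset B)s^n=\exp\Bigl(\sum_{k=1}^\infty\frac{s^k}k\P(S_k\in B)\Bigr).
\end{equation}

We need an inner and an outer version of a half-space:
$$
B^-(u):=\{x:\ip xu>0\},\qquad B^+(u):=\{x\ne0:\ip xu\ge0\}.
$$
Put $q_n^\pm(u):=\P(\Y_n\subset B^\pm(u))$. By \eqref{SA} and \eqref{gf}, $q_n^-=q_n$.

Write $\pos A$ for the convex cone generated by $A$, with $\pos\varnothing=\{0\}$. If $x_1,\dots,x_{d-1}$ are linearly independent, let $\alpha(x_1,\dots,x_{d-1})$ be the fraction of the unit sphere of their span that lies in $\pos(x_1,\dots,x_{d-1})$. Otherwise put $\alpha:=0$. For a tuple $\mathbf k=(k_1,\dots,k_{d-1})$ of positive integers, put $|\mathbf k|:=\sum_i k_i$ and $\mathbf S_{\mathbf k}:=(S^{(1)}_{k_1},\dots,S^{(d-1)}_{k_{d-1}})$, where the $S^{(i)}$ are independent copies of the walk.

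\begin{prop}\label{prop:facets}
For every random walk in $\R^d$, $d\ge2$, and every $n\ge1$,
$$
F_n^-\le p_n\le F_n^++r_n,
$$
where
$$
F_n^\pm:=\frac1{(d-1)!}\sum_{|\mathbf k|\le n}\frac1{k_1\cdots k_{d-1}}\,\E\Bigl[\alpha(\mathbf S_{\mathbf k})\sum_{u\perp\mathbf S_{\mathbf k}}q^\pm_{n-|\mathbf k|}(u)\Bigr].
$$
The inner sum is over the two unit normals to the span of $\mathbf S_{\mathbf k}$. The remainder $r_n$ is the non-absorption probability at time $n$ for the projection of the walk onto an independent uniform subspace of dimension $d-2$. In particular, $r_n=0$ for $d=2$.
\end{prop}

The second tool concerns Poisson processes. The \emph{depth} of a finite Borel measure $\Lambda$ on $\R^d$ is $\inf_{u\ne0}\Lambda\{x:\ip xu\le0\}$.

\begin{prop}\label{prop:depth}
Let $\Pi$ be a Poisson process in $\R^d$ whose intensity is an arbitrary finite measure of depth $D$. Then $\P(0\notin\conv\Pi)\le W_d(D)$.
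\end{prop}

\section{Applications to symmetric random walks}\label{sec:applications}

\subsection{Fixed dimension}
For symmetric walks, the failure of \eqref H affects the leading term only through returns to the origin.

\begin{cor}\label{cor:symmetric}
If \eqref S and \eqref A hold, then
$$
p_n\sim\exp\Bigl(-\frac12\sum_{k=1}^\infty\frac{\P(S_k=0)}k\Bigr)\,p^*_{n,d}.
$$
\end{cor}

\begin{proof}
By \eqref A, no affine hyperplane $h$ carries the law of $X_1$. The function $\P(X_1\in h)$ is upper semicontinuous and vanishes as $h$ goes to infinity, so its supremum is less than one. The Kolmogorov--Rogozin inequality now gives $2\eps_k=\sup_u\P(\ip{S_k}u=0)=O(k^{-1/2})$, and Part~2 of Theorem~\ref{th:stable} applies. By \eqref{generic} below, almost every value $u$ of $U_Z$ satisfies $\P(\ip{S_k}u>0)=\frac12(1-\P(S_k=0))$ for all $k$.
\end{proof}

For the simple random walk on $\Z^2$, Fourier inversion and a classical integral give
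$$
\sum_{k=1}^\infty\frac{\P(S_k=0)}k=-\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\log\Bigl(1-\frac{\cos x+\cos y}2\Bigr)dx\,dy=\log4-\frac{4G}\pi,
$$
which proves \eqref{Catalan}.

\subsection{Increasing dimension}
Benjamini asked how many steps a high-dimensional walk needs to absorb the origin. For the simple random walk on $\Z^d$, Eldan~\cite{Eldan} proved the lower bound $e^{cd/\log d}$, and Tikhomirov and Youssef~\cite{TY} proved the upper bound $e^{Cd}$; both results concern the interior of the hull. The one-sided comparison $p_n\le p^*_{n,d}$ is in~\cite{KVZ}. We show that it is almost an equality.

\begin{theo}\label{th:SRW}
There is an absolute constant $C$ such that the simple random walk on $\Z^d$, $d\ge2$, satisfies
$$
\sup_{n\ge1}|p_n-p^*_{n,d}|\le C(\log d)^2/d.
$$
If $d\to\infty$ and $(\log n-2d)/(2\sqrt d)\to x\in\R$, then $p_n\to1-\Phi(x)$, where $\Phi$ is the standard normal distribution function.
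\end{theo}

\begin{proof}
Use \eqref{BZ} and condition on the cycles. Call a cycle long if its length exceeds $d^6$, and short otherwise. Replace the sums over the long cycles, one at a time, by independent centred Gaussian vectors with the same covariances. For a fixed finite family $A$, the set $\{y:0\in\conv(A\cup\{y\})\}$ is either $\R^d$ or $-\pos A$, so it is convex. By Bentkus~\cite{Bentkus}, the error on convex sets in the central limit theorem for $k$ i.i.d.\ copies of a standardized vector $\xi$ is at most $400\,d^{1/4}\E|\xi|^3k^{-1/2}$. Here $|\xi|=\sqrt d$. The mean number of cycles of length $k$ is at most $1/k$, so the replacements change $p_n$ by at most $400\,d^{7/4}\sum_{k>d^6}k^{-3/2}=O(1/d)$.

An affine subspace of dimension $i-1$ contains at most $2i$ of the $2d$ possible steps. Conditioning on all steps but the last shows that $S_k$ lies in such a subspace with probability at most $i/d$. Hence, if there are $J$ short cycles, their sums are linearly dependent with probability at most $J^2/d$. By \eqref{count} below, $\E J^2=O((\log d)^2)$.

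Condition also on the linear independence of these sums. Then any $d$ or fewer of the $\kappa_n$ vectors are a.s.\ linearly independent, and their joint law is invariant under changes of signs. By Wendel's theorem~\cite{Wendel}, their hull avoids the origin with probability $w_{\kappa_n,d}$. In view of \eqref{pstar}, this proves the first claim.

Finally, $\kappa_n-1$ is distributed as a sum of independent Bernoulli variables with means $1/i$, $2\le i\le n$. So $p^*_{n,d}$ is the probability that a sum of independent Bernoulli variables with means $1/(2i)$, $2\le i\le n$, is less than $d$. The mean and the variance of this sum are $\frac12\log n+O(1)$. As in~\cite{KVZ}, the central limit theorem gives the second claim.
\end{proof}

\section{Combinatorial arguments}\label{sec:comb}

We begin with the deterministic form of \eqref{BZ}. It gives \eqref{BZ} on substituting $x_i=X_i$ and taking expectations.

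\begin{lem}[Bolotin and Zaporozhets \cite{BZ}]
Let $x_1,\dots,x_n\in\R^d$. The number of orderings whose partial sums have a convex hull avoiding $0$ equals the number of permutations whose cycle sums have a convex hull avoiding~$0$.
\end{lem}

\begin{proof}
Spitzer \cite[Theorem~2.2]{Spitzer} proved that for any $n$ real numbers, the following two quantities take the same values with the same multiplicities: the maximum of zero and the partial sums, over all orderings; and the sum of the positive parts of the cycle sums, over all permutations. Apply this to the numbers $1-\ip{x_i}u$ and count the zero values. Denoting the partial sums by $s_k(\sigma)$ and the cycle sums by $y_c$, we get for all $u\in\R^d$
$$
\sum_\sigma\I\bigl(\ip{s_k(\sigma)}u\ge k\text{ for all }k\bigr)=\sum_\sigma\I\bigl(\ip{y_c}u\ge|c|\text{ for all cycles $c$ of }\sigma\bigr).
$$
As a function of $u$, each term is the indicator of a closed convex set. By separation, this set is non-empty exactly when the corresponding hull avoids $0$. Now apply the Euler characteristic, which is a linear functional equal to one on the indicator of every non-empty closed convex set \cite[Theorem~I.7.4]{Barvinok}.
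\end{proof}

Let $A$ be a finite family of vectors in $\R^d$, $d\ge2$. Consider pairs $(I,u)$, where $I$ is a subfamily of $d-1$ linearly independent vectors and $u$ is a unit normal to their span. Let $\beta^\pm(A)$ be the sum of $\alpha(I)$ over the pairs for which all the other members of $A$ lie in $B^\pm(u)$. Denote by $A|L$ the orthogonal projection of $A$ onto a subspace $L$.

\begin{lem}\label{lem:cones}
Let $V$ be a uniform two-dimensional subspace of $\R^d$. For every $A$,
$$
\beta^-(A)\le\I(0\notin\conv A)\le\beta^+(A)+\P(0\notin\conv(A|V^\perp)).
$$
\end{lem}

\begin{proof}
Suppose that a pair $(I,u)$ contributes to $\beta^-(A)$. A vanishing convex combination of $A$ could involve only members of $I$, and these are linearly independent. Hence $\beta^-(A)=0$ when $0\in\conv A$, and both inequalities hold in this case.

Now let $0\notin\conv A$. Then $K:=\pos A$ contains no line, and $0\notin\conv(A|V^\perp)$ if and only if $V\cap K=\{0\}$. So it suffices to show that
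\begin{equation}\label{hit}
\beta^-(A)\le\P(V\cap K\ne\{0\})\le\beta^+(A).
\end{equation}
The plane $V$ meets a fixed hyperplane in a uniform line of that hyperplane. Therefore it meets a $(d-1)$-dimensional line-free convex cone $F$ outside the origin with probability $2\alpha(F)$, where $\alpha(F)$ is the fraction of $\Span F$ occupied by $F$.

If $\dim K\le d-2$, all three terms in \eqref{hit} vanish.

If $\dim K=d-1$, the middle term is $2\alpha(K)$. By Carath\'eodory's theorem the cones $\pos I$ cover $K$, and each contributes to $\beta^+$ with both normals. This gives the upper bound. A pair can contribute to $\beta^-$ only if $A=I$, and then $\beta^-(A)=2\alpha(K)$.

Let $\dim K=d$. Almost surely, $V$ lies in the span of no facet and meets the faces of dimension at most $d-2$ only at $0$. So if $V\cap K\ne\{0\}$, then $V$ meets the interior of $K$, and it meets exactly two facets outside the origin. Hence the middle term equals $\sum_F\alpha(F)$, summed over the facets. Each facet is covered by cones $\pos I$ that contribute to $\beta^+$ with the inner normal of this facet. If $(I,u)$ contributes to $\beta^-$, then $\pos I$ is a facet, and different pairs give different facets. This proves \eqref{hit}.
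\end{proof}

For the next lemma, recall the following facts. Let $Q$ be a simple polytope of dimension $\ell$ with $f_j$ faces of codimension $j$. Its $h$-vector is defined by $\sum_{j=0}^\ell f_jt^j(1-t)^{\ell-j}=\sum_{i=0}^\ell h_it^i$. The Dehn--Sommerville relations and Stanley's theorem~\cite{Stanley} state that
\begin{equation}\label{g}
h_i=h_{\ell-i},\qquad 1=h_0\le h_1\le\dots\le h_{\lfloor\ell/2\rfloor}.
\end{equation}

\begin{lem}\label{lem:Gale}
Let $x_1,\dots,x_M\in\R^d$, $M>d$, be such that any $d$ of them are linearly independent. Assume that every closed half-space with $0$ on its boundary contains at least $r+1$ of them, where $r\ge1$. Keep each vector independently with probability $\eps$. Then the convex hull of the kept vectors contains $0$ with probability at least
$$
\eps^{d+1}\sum_{i=0}^{2r}\binom{d+\min(i,2r-i)}d(1-\eps)^i.
$$
\end{lem}

\begin{proof}
Call a set $F$ of indices removable if $0\in\conv(x_i:i\notin F)$. By separation, all sets of size at most $r$ are removable. Consider the polytope
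$$
Q:=\Bigl\{\lambda\in[0,\infty)^M:\ \sum_i\lambda_i=1,\ \sum_i\lambda_ix_i=0\Bigr\}.
$$
Every $\lambda\in Q$ has at least $d+1$ positive coordinates. The corresponding vectors $(x_i,1)$ span $\R^{d+1}$, since their span contains $(0,1)$ and projects onto $\R^d$. So at each point of $Q$, the $d+1$ equations and the active constraints $\lambda_i=0$ are linearly independent. Hence $Q$ is a simple polytope of dimension $\ell=M-d-1$, and its faces of codimension $j$ correspond bijectively to the removable sets of size $j$.

Put $t:=1-\eps$. The required probability is
$$
\sum_jf_jt^j(1-t)^{M-j}=(1-t)^{d+1}\sum_{i=0}^\ell h_it^i.
$$
It is $1-O(t^{r+1})$ as $t\to0$. Dividing by $(1-t)^{d+1}$, we find that $h_i=\binom{d+i}d$ for $i\le r$. In particular $h_{r-1}<h_r$, so \eqref g forces $2r\le\ell$. For $r\le i\le2r$ we have $\min(i,\ell-i)\ge2r-i$, and thus $h_i\ge h_{2r-i}$ by \eqref g. The remaining $h_i$ are positive.
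\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop:facets}]
Let $k=k_1+\dots+k_m\le n$. The mean number of ordered $m$-tuples of distinct cycles with lengths $k_1,\dots,k_m$ is
\begin{equation}\label{count}
\frac{n!}{k_1!\cdots k_m!\,(n-k)!}\cdot\frac{(k_1-1)!\cdots(k_m-1)!\,(n-k)!}{n!}=\frac1{k_1\cdots k_m}.
\end{equation}
Given such cycles, the other cycle sums form an independent copy of $\Y_{n-k}$. Taking $m=d-1$, we obtain $\E\beta^\pm(\Y_n)=F_n^\pm$. Now apply Lemma~\ref{lem:cones} to $\Y_n$, take expectations, and use \eqref{BZ} for the walk and for its projections.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:stable}, Part 2]
Since $Z$ has a density, Ranga Rao's theorem \cite[Theorem~4.2]{RR} shows that the convergence in \eqref A is uniform over Borel convex sets. Thus
\begin{equation}\label{delta}
\delta_k:=\sup_K|\P(S_k\in K)-\P(Z\in K)|\to0,
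\end{equation}
where $K$ runs over Borel convex cones. As $Z$ is symmetric, this gives $\eps_k\to0$.

Put $b_k^\pm(u):=\P(S_k\in B^\pm(u))-\frac12$ and $\varphi^\pm(u):=\sum_kb_k^\pm(u)/k$, so that $\varphi^-=\varphi$. We have $b_k^-(u)\le b_k^+(u)\le-b_k^-(-u)$, hence $|b_k^\pm|\le\eps_k$. Let $g_n:=4^{-n}\binom{2n}n\sim(\pi n)^{-1/2}$. By \eqref{gf} and Lemma~\ref{lem:coef} of the Appendix,
\begin{equation}\label{uniform}
\sup_u\bigl|q_n^\pm(u)/g_n-e^{\varphi^\pm(u)}\bigr|\le\eta_n\to0,
\end{equation}
where $\eta_n$ depends only on the sequence $(\eps_k)$. This settles the case $d=1$, where $p_n=q_n(1)+q_n(-1)$. Let $d\ge2$ and $m:=d-1$.

\emph{The weights.} The coefficient of $s^n$ in $(1-s)^{-1/2}\log^m\frac1{1-s}$ is
\begin{equation}\label{weights}
\sum_{|\mathbf k|\le n}\frac{g_{n-|\mathbf k|}}{k_1\cdots k_m}\sim\frac{(\log n)^m}{\sqrt{\pi n}};
\end{equation}
see \cite[Theorem~VI.2]{FS} or \cite[Section~6]{VZ}. The part of this sum over the box $\log n\le k_1,\dots,k_m\le n/\log n$ has the same asymptotics, because $g_{n-|\mathbf k|}\sim g_n$ uniformly there. Hence the terms outside the box are negligible.

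\emph{The remainder.} By \eqref{uniform} and \eqref{weights}, $F_n^+\le C(\log n)^{d-1}/\sqrt n$ for $n\ge2$, where $C$ depends only on $d$ and $(\eps_k)$. Every projection of the walk satisfies $|b_k^\pm|\le\eps_k$ with the same $\eps_k$. So Proposition~\ref{prop:facets} and induction on the dimension give $p_n\le C(\log n)^{d-1}/\sqrt n$, with a constant of the same kind. Applying this bound to the projections, we get $r_n=O((\log n)^{d-3}/\sqrt n)$.

\emph{The main term.} Let $\mathcal U$ be the set of unit vectors $u$ such that $\P(S_k\ne0,\ \ip{S_k}u=0)=0$ for all $k$. Since $Z$ has a density, a fixed $x\ne0$ a.s.\ lies outside $\Span(Z_1,\dots,Z_m)$. By Fubini's theorem,
\begin{equation}\label{generic}
\P(U_Z\in\mathcal U)=1.
\end{equation}
At each point of $\mathcal U$ the functions $b_k^+$ and $b_k^-$ coincide, and they are continuous there by dominated convergence. The same holds for the uniformly convergent series $\varphi^\pm$. Hence the bounded functions
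$$
f^\pm(x_1,\dots,x_m):=\alpha(x_1,\dots,x_m)\sum_{u\perp x_1,\dots,x_m}e^{\varphi^\pm(u)}
$$
a.s.\ coincide and are continuous at $(Z_1,\dots,Z_m)$. They are invariant under positive scaling of each argument, so \eqref A gives
$$
\E f^\pm(\mathbf S_{\mathbf k})\to\E f^-(Z_1,\dots,Z_m)\quad\text{as }\min_ik_i\to\infty.
$$
The $2^m$ tuples $(\pm Z_1,\dots,\pm Z_m)$ have the same law and the same span, and their cones tile this span. Therefore the limit equals $2^{1-m}\E e^{\varphi(U_Z)}$. Together with \eqref{uniform} and \eqref{weights}, this yields
$$
F_n^\pm\sim\frac{2^{1-m}}{m!}\,\E e^{\varphi(U_Z)}\,\frac{(\log n)^m}{\sqrt{\pi n}}.
$$
Proposition~\ref{prop:facets} and \eqref{pstar asympt} complete the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:variance}]
Condition \eqref A holds with $Z=\Sigma^{1/2}\xi$, where $\xi$ is standard Gaussian. By Lemma~\ref{lem:Spitzer} of the Appendix, $\sum_k\eps_k/k<\infty$. The normal $U_\xi$ is uniform on the sphere by rotation invariance, and $\Sigma^{-1/2}U_\xi$ is orthogonal to $\Sigma^{1/2}\xi_1,\dots,\Sigma^{1/2}\xi_{d-1}$. Since $\varphi(u)$ depends only on the direction of $u$, the claim follows from Part~2 of Theorem~\ref{th:stable}.
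\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:depth}]
Denote the intensity by $\Lambda$, its total mass by $\lambda$, and the probability in question by $P(\Lambda)$. Since $W_d(0)=1$, we may assume that $D>0$.

\emph{Step 1: $\Lambda$ is absolutely continuous.} Let $x_1,\dots,x_M$ be i.i.d.\ with law $\Lambda/\lambda$, and keep each with probability $\eps:=\lambda/M$. As $M\to\infty$, the kept points converge to $\Pi$ in total variation. Fix $0<D'<D$ and put $r:=\lfloor D'/\eps\rfloor$. By the uniform law of large numbers for half-spaces, the assumptions of Lemma~\ref{lem:Gale} hold with probability tending to one. Using $\binom{d+i}d\ge i^d/d!$, we get
$$
1-P(\Lambda)\ge\lim_{M\to\infty}\frac{\eps^{d+1}}{d!}\sum_{i=0}^{2r}\min(i,2r-i)^d(1-\eps)^i=1-W_d(D'),
$$
where the last equality is the convergence of Riemann sums to the integral in \eqref W. It remains to let $D'\uparrow D$.

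\emph{Step 2: $\Lambda$ has a finite support $A$ and $0\notin A$.} Smoothing at a single scale can reduce the depth, however small the scale is. We therefore smooth at a random scale.

For $B\subset A$, let $u_B$ be the orthogonal projection of $u$ onto $\Span B$. Since $\max_{y\in B}|\ip y{\cdot\,}|$ is a norm on $\Span B$, there is $c\ge1$ such that
$$
|\ip x{u_B}|\le c\max_{y\in B}|\ip yu|\qquad\text{for all }x\in A,\ B\subset A,\ u\in\R^d,
$$
with $\max\varnothing=0$. Let $0<\eta<1/c$ and $J:=\lceil1/\eta\rceil$. Let $\Lambda^\eta$ be the convolution of $\Lambda$ with the law of $\eta^j\zeta$, where $j$ is uniform on $\{1,\dots,J\}$ and $\zeta$ is independent and uniform in the unit ball.

Fix a unit vector $u$. For all but at most $|A|$ values of $j$, none of the numbers $|\ip xu|$, $x\in A$, lies in $(\eta^{j+1},\eta^j]$. For such $j$ put
$$
B:=\{x\in A:|\ip xu|\le\eta^{j+1}\},\qquad A_-:=\{x\in A:\ip xu<-\eta^j\},\qquad u':=u-u_B.
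$$
Then $\ip x{u'}=0$ on $B$. On $A\setminus B$ the signs of $\ip x{u'}$ and $\ip xu$ agree, since $c\eta^{j+1}<\eta^j$. Take a short vector $v$ orthogonal to no point of $A$. Each of the two half-spaces $\{x:\ip x{u'\pm v}\le0\}$ meets $A\setminus B$ in $A_-$, and each point of $B$ lies in exactly one of them. Hence
$$
D\le\Lambda(A_-)+\tfrac12\Lambda(B).
$$
On the other hand, given this value of $j$, the smoothed mass of $\{x:\ip xu\le0\}$ is at least $\Lambda(A_-)+\gamma\Lambda(B)\ge2\gamma D$, where $\gamma:=\P(\ip\zeta u\le-\eta)\le\frac12$ does not depend on $u$. So the depth of $\Lambda^\eta$ is at least $2\gamma(1-|A|/J)D$, which tends to $D$ as $\eta\to0$.

A Poisson process with intensity $\Lambda^\eta$ is obtained by moving each point of $\Pi$ by at most $\eta$, and non-absorption is an open condition. By Fatou's lemma and Step~1, $P(\Lambda)\le\liminf_{\eta\to0}P(\Lambda^\eta)\le W_d(D)$.

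\emph{Step 3: $\Lambda\{0\}=0$.} Let $x_1,x_2,\dots$ be i.i.d.\ with law $\Lambda/\lambda$, and let $\Lambda^{(M)}$ put mass $\lambda/M$ at each of $x_1,\dots,x_M$. By the uniform law of large numbers, the depth of $\Lambda^{(M)}$ tends to $D$ a.s. A Poisson process with intensity $\Lambda^{(M)}$ is obtained by drawing a Poisson$(\lambda)$ number of independent uniform indices from $\{1,\dots,M\}$. These are distinct with probability tending to one, so $\E P(\Lambda^{(M)})\to P(\Lambda)$. Step~2 and bounded convergence give $P(\Lambda)\le W_d(D)$.

\emph{Step 4: $\Lambda\{0\}=z>0$.} Removing the atom lowers the depth by $z$, so $P(\Lambda)\le e^{-z}W_d(D-z)$ by Step~3. This is at most $W_d(D)$, because \eqref W gives $(e^tW_d(t))'=e^tW_{d-1}(t)\ge0$, where $W_0(t)=e^{-2t}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:universal}]
The lower bound follows from $p_n\ge q_n(u)$ and \eqref D. For the upper bound, use \eqref{BZ} and apply Proposition~\ref{prop:depth} to $\Y_N$, whose intensity $\Lambda_s$ has depth $D(s)$.

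Let $X_1$ take values in $\{0,e_1,\dots,e_d\}$, where the $e_i$ are the standard basis vectors. Then $p_n=q_n(e_1+\dots+e_d)=\P(X_1\ne0)$ for $n\ge1$. So the lower bound is attained, and $e^{-D(s)}=1-s\P(X_1=0)$ can be any number in $(0,1)$.

Under \eqref H and \eqref S, the value $D:=D(s)=\frac12\log\frac1{1-s}$ can be any positive number, and $\kappa_N$ is Poisson with mean $2D$. By Pascal's rule, $w_{m,d}=2^{1-m}\sum_j\binom mj$ for $m\ge1$, with $j$ ranging as in \eqref W. Hence \eqref{pstar} gives
$$
\E p_N=e^{-2D}+\sum_{m\ge1}e^{-2D}\frac{(2D)^m}{m!}w_{m,d}=W_d(D).
$$
This is the generating function of \cite{PRZ}; see also~\cite{BZ}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:exponent}]
Put $T_n:=\sum_{j<n}p_j$ and $s:=1-1/n$. Since $p_j$ is non-increasing,
\begin{equation}\label{Cesaro}
\frac{T_n}e\le\sum_{j=0}^\infty p_js^j=n\,\E p_N\le\frac{T_n}{1-s^n}\le2T_n.
\end{equation}
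We have $|D(s)-D_n|\le1$, because $\sum_{k\le n}(1-s^k)/k\le1$ and $\sum_{k>n}s^k/k\le1$. Also $W_d(D)\le3(1+D)^{d-1}e^{-D}$. Theorem~\ref{th:universal} now gives the inequalities.

As $D_n\le1+\log n$, they show that $D_n/\log n\to\theta$ if and only if $T_n=n^{1-\theta+o(1)}$. For $\theta<1$ the latter follows from $p_n=n^{-\theta+o(1)}$ by summation. For the converse, use $(T_m-T_n)/m\le p_n\le T_n/n$ with $m=\lceil n^{1+\eps}\rceil$ and let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:stable}, Part 1]
Keep the notation $T_n$ and $s=1-1/n$. Let $\mu_k$ and $\mu$ be the laws of $S_k$ and $Z$. Taking in \eqref{SA} a direction that attains $\rho$ and using \eqref{Cesaro}, we get
\begin{equation}\label{T lower}
T_n\ge n^{\rho+o(1)}.
\end{equation}

Put $E_j:=\{0\notin\conv\Y_j\}$ and $K_j:=\pos\Y_j$. On $E_j$, adding a point $x$ to $\Y_j$ absorbs the origin exactly when $x\in-K_j$. In a uniform permutation of length $n$, the cycle containing $1$ has a uniform length in $\{1,\dots,n\}$. Removing this cycle, we obtain from \eqref{BZ}
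\begin{equation}\label{recursion}
np_n=\sum_{j=0}^{n-1}\E\bigl[\I_{E_j}\bigl(1-\mu_{n-j}(-K_j)\bigr)\bigr]
=\sum_{j=0}^{n-1}\E\bigl[\I_{E_j}\bigl(1-\mu(-K_j)\bigr)\bigr]+o(T_n).
\end{equation}
Indeed, the error is at most $\sum_{j<n}p_j\delta_{n-j}$, where $\delta_k\to0$ by \eqref{delta}, and $T_n\to\infty$.

Fix $\eps>0$, and take $\delta$ and the notation $K^\delta$ from Lemma~\ref{lem:stability} of the Appendix. Split the unit sphere into finitely many pieces with diameters at most $\delta$ and boundaries of surface measure zero. Call the cones over these pieces, without the origin, cells. On $E_j$, the union of the cells that meet $\Y_j$ contains $\Y_j$ and lies in $K_j^\delta$. By Lemma~\ref{lem:stability},
$$
\sum_{j<n}\P\bigl(E_j,\ |1-\mu(-K_j)-\rho|>\eps\bigr)\le\sum_B\sum_{j<n}\P(\Y_j\subset B),
$$
where $B$ runs over the finitely many unions of cells with $\mu(B)<\rho-\delta$. For each of them $\mu_k(B)\to\mu(B)$. So by \eqref{gf} and \eqref{T lower}, the inner sum is at most
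$$
e\cdot\exp\Bigl(\sum_{k=1}^\infty\frac{s^k}k\mu_k(B)\Bigr)=n^{\mu(B)+o(1)}=o(T_n).
$$

Since $\eps$ is arbitrary, \eqref{recursion} gives $np_n\sim\rho T_n$. Equivalently, $\log(T_{n+1}/T_n)=(\rho+o(1))/n$, so $T_{\lfloor an\rfloor}/T_n\to a^\rho$ for all $a>0$. Thus $p_n\sim\rho T_n/n$ is regularly varying with index $\rho-1$. Karamata's theorem \cite[Section~XIII.5]{Feller} gives $n\E p_N\sim\Gamma(1+\rho)T_n\sim\Gamma(\rho)np_n$, and Theorem~\ref{th:universal} yields the stated bounds.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:example}]
Let $M:=\lceil e^t\rceil\ge3$. In the plane $x_3=1$ take a regular polygon with centre $e_3$ and vertices $v_1,\dots,v_M$. In the same plane take points $y_1,\dots,y_M$ outside the polygon, so close to the midpoints of its sides that all the points $(y_i+y_j)/2$, $i\ne j$, lie strictly inside. These points and $e_3$ are interior to $\pos(v_1,\dots,v_M)$. By compactness there is $\delta>0$ such that for unit vectors $u$,
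\begin{equation}\label{polygon}
\min_i\ip{v_i}u\ge-\delta\quad\Longrightarrow\quad\ip{e_3}u>\delta,\ \text{ and }\ip{y_j}u\le\delta\text{ for at most one }j.
\end{equation}

Let $n$ be large and $R:=n^2$. Define the law of the increments by
$$
\P(X_1=R^iv_i)=n^{-\frac i{M+1}},\quad\P(X_1=-R^{M+1}e_3)=\frac tn,\quad\P(X_1=-R^{M+2}y_j)=\frac1{Mn}
$$
for $1\le i,j\le M$, and $X_1=e_3$ otherwise. Call the steps of the second and third kinds downward. Up to time $n$, a step that carries a higher power of $R$ than all other steps made so far determines the position up to a relative error $O(1/n)$.

With probability $1-o(1)$, the steps $Rv_1,\dots,R^Mv_M$ first occur in this order, before time $n$ and before any downward step. Suppose that this happens and that $\ip{S_k}u>0$ for all $k\le n$, where $|u|=1$. For large $n$ it follows that $\min_i\ip{v_i}u\ge-\delta$. Moreover, if there is a downward step by time $n$, then the first one, say $-R^ly$, satisfies $\ip yu\le\delta$. By \eqref{polygon}, $y=y_j$ for an index $j$ determined by $u$. Hence, for large $n$,
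$$
\sup_uq_n(u)\le e^{-t}+1/M+o(1)\le3e^{-t}.
$$

Now suppose that exactly one step of the third kind occurs by time $n$, say $-R^{M+2}y_j$, and that no downward step precedes it. Fix $u_j$ such that $\ip{y_j}{u_j}<0$ and $\ip{v_i}{u_j}>0$ for all $i$. For large $n$ we then have $\ip{S_k}{u_j}>0$ for all $k\le n$. The probability of this event tends to $e^{-1}\int_0^1e^{-tx}dx=(1-e^{-t})/(et)>1/(5t)$.
\end{proof}

\section*{Appendix}

\subsection*{The Spitzer series}
Absolute convergence of the Spitzer series is due to Ros\'en~\cite{Rosen}, and its uniformity in the direction was proved in~\cite{VZ}. We need the supremum over directions inside the sum. The proof is the classical truncation argument, cf.~\cite{FKK}.

\begin{lem}\label{lem:Spitzer}
If $X_1$ has zero mean and a finite non-degenerate covariance matrix, then $\sum_k\eps_k/k<\infty$.
\end{lem}

\begin{proof}
Write $X=X_1$ and $X':=X\I(|X|\le\sqrt k)$, and let $|u|=1$. For large $k$ the variance of $\ip{X'}u$ is bounded away from zero, uniformly in $u$. Its mean is at most $\E[|X|;|X|>\sqrt k]$ in absolute value, and its third absolute central moment is at most $8\E[|X|^3;|X|\le\sqrt k]$. By the Berry--Esseen theorem, for large $k$,
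\begin{align*}
\eps_k&\le k\P(|X|>\sqrt k)+C\sqrt k\,\E[|X|;|X|>\sqrt k]+\frac C{\sqrt k}\E[|X|^3;|X|\le\sqrt k]\\
&\le C'\,\E\min\bigl(|X|k^{1/2},|X|^3k^{-1/2}\bigr).
\end{align*}
Splitting the sum at $k=x^2$ shows that $\sum_kk^{-1}\min(xk^{1/2},x^3k^{-1/2})\le C''x^2$ for all $x\ge0$. The claim follows.
\end{proof}

\begin{lem}\label{lem:coef}
Let $\eps_k\ge0$ be any sequence with $\eps_k\to0$ and $\sum_k\eps_k/k<\infty$. There are numbers $\eta_n\to0$ with the following property. If $|b_k|\le\eps_k$ and $\sum_na_ns^n=\exp\bigl(\sum_k(\frac12+b_k)s^k/k\bigr)$, then
$$
\Bigl|\frac{a_n}{g_n}-\exp\Bigl(\sum_k\frac{b_k}k\Bigr)\Bigr|\le\eta_n,\qquad\text{where }g_n=4^{-n}\binom{2n}n.
$$
\end{lem}

\begin{proof}
Define $\gamma_j$ and $\bar\gamma_j$ as the coefficients of $\exp(\sum_kb_ks^k/k)$ and $\exp(\sum_k\eps_ks^k/k)$. Then $|\gamma_j|\le\bar\gamma_j$ and $\sum_j\bar\gamma_j<\infty$. Differentiation gives $j\bar\gamma_j=\sum_{i<j}\bar\gamma_i\eps_{j-i}$, which tends to zero by dominated convergence.

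We have $a_n=\sum_{j\le n}\gamma_jg_{n-j}$ and $\sum_{i\le n}g_i=(2n+1)g_n$. Hence $|a_n/g_n-\sum_j\gamma_j|$ is at most
$$
\eta_n:=\sum_{j\le n/2}\bar\gamma_j\Bigl(\frac{g_{n-j}}{g_n}-1\Bigr)+(2n+1)\sup_{j>n/2}\bar\gamma_j+\sum_{j>n/2}\bar\gamma_j.
$$
The last two terms tend to zero by the above. So does the first, since the ratios $g_{n-j}/g_n$ are bounded for $j\le n/2$ and tend to one for each fixed $j$.
\end{proof}

\subsection*{Cones of almost maximal measure}
For a cone $K$, put $K^\delta:=\{x:\dist(x,K)\le\delta|x|\}$.

\begin{lem}\label{lem:stability}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$, and let $\rho$ be the largest measure of a half-space with $0$ on its boundary. For every $\eps>0$ there is $\delta>0$ such that every closed convex cone $K\ne\R^d$ with $\mu(K^\delta)\ge\rho-\delta$ satisfies $|1-\mu(-K)-\rho|\le\eps$.
\end{lem}

\begin{proof}
Suppose that cones $K_i$ violate the claim with $\delta=1/i$. By Blaschke's selection theorem, along a subsequence their intersections with the unit ball converge to that of a closed convex cone $K$. Each $K_i$ lies in a half-space, hence so does $K$. Along this subsequence, a point outside $K$ is eventually outside $K_i^{1/i}$, and an interior point of $K$ is eventually in $K_i$. Since the boundaries of $K$ and $-K$ are $\mu$-null, we get $\mu(K)\ge\rho$ and $\mu(-K_i)\to\mu(-K)$.

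Write $K$ as an intersection of countably many closed half-spaces $H_l$ with $0\in\partial H_l$. Since $\rho\le\mu(K)\le\mu(H_l)\le\rho$, they all have measure $\rho$ and coincide up to $\mu$-null sets. Up to a null set, $-H_l$ is the complement of $H_l$. Hence $\mu(-K)=\mu(\bigcap_l(-H_l))=1-\rho$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barvinok} A. Barvinok, \emph{A Course in Convexity}, Amer. Math. Soc., 2002.

\bibitem{Bentkus} V. Bentkus, On the dependence of the Berry--Esseen bound on dimension, \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.

\bibitem{BZ} A. Bolotin and D. Zaporozhets, Absorption probabilities of random walks without symmetry or general position, arXiv:2610.33216 (2026).

\bibitem{Eldan} R. Eldan, Extremal points of high-dimensional random walks and mixing times of a Brownian motion on the sphere, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 95--110.

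\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge Univ. Press, 2009.

\bibitem{FKK} N. Friedman, M. Katz and L. H. Koopmans, Convergence rates for the central limit theorem, \emph{Proc. Nat. Acad. Sci. USA} 56 (1966), 1062--1065.

\bibitem{HLO} S. Hayakawa, T. Lyons and H. Oberhauser, Estimating the probability that a given vector is in the convex hull of a random sample, \emph{Probab. Theory Related Fields} 185 (2023), 705--746.

\bibitem{KT} Z. Kabluchko and A. Tarasov, Absorption probabilities for random convex hulls: distribution-freeness via the wall-crossing method, arXiv:2608.16752 (2026).

\bibitem{KVZ} Z. Kabluchko, V. Vysotsky and D. Zaporozhets, Convex hulls of random walks, hyperplane arrangements, and Weyl chambers, \emph{Geom. Funct. Anal.} 27 (2017), 880--918.

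\bibitem{Leroux} B. Leroux, The minimum neighborliness of a random polytope, arXiv:2307.05817 (2023).

\bibitem{PRZ} F. Petrov, J. Randon-Furling and D. Zaporozhets, Convex hulls of random walks: conic intrinsic volumes approach, \emph{Zap. Nauchn. Sem. POMI} (2023).

\bibitem{RR} R. Ranga Rao, Relations between weak and uniform convergence of measures with applications, \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{Rogozin} B. A. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk, \emph{Theory Probab. Appl.} 16 (1971), 575--595.

\bibitem{Rosen} B. Ros\'en, On the asymptotic distribution of sums of independent identically distributed random variables, \emph{Ark. Mat.} 4 (1962), 323--332.

\bibitem{SL} L. A. Shepp and S. P. Lloyd, Ordered cycle lengths in a random permutation, \emph{Trans. Amer. Math. Soc.} 121 (1966), 340--357.

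\bibitem{Spitzer} F. Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{Stanley} R. P. Stanley, The number of faces of a simplicial convex polytope, \emph{Adv. Math.} 35 (1980), 236--238.

\bibitem{TY} K. Tikhomirov and P. Youssef, When does a discrete-time random walk in $\R^n$ absorb the origin into its convex hull?, \emph{Ann. Probab.} 45 (2017), 965--1002.

\bibitem{VZ} V. Vysotsky and D. Zaporozhets, Convex hulls of multidimensional random walks, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7985--8012.

\bibitem{Wagner} U. Wagner, \emph{On $k$-Sets and Applications}, PhD thesis, ETH Z\"urich, 2003.

\bibitem{WW} U. Wagner and E. Welzl, A continuous analogue of the Upper Bound Theorem, \emph{Discrete Comput. Geom.} 26 (2001), 205--219.

\bibitem{Welzl} E. Welzl, Entering and leaving $j$-facets, \emph{Discrete Comput. Geom.} 25 (2001), 351--364.

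\bibitem{Wendel} J. G. Wendel, A problem in geometric probability, \emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}
\end{document}
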